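\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sz}{\mathsf{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Interpolation for non-special scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

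\begin{abstract}
We study the interpolation problem for non-special scrolls over curves of
positive genus. We prove that in each dimension $k\geq 2$, apart from finitely
many triples $(d,g,r)$, such scrolls of degree $d$ and genus $g$ in $\Pp^r$ pass
through as many general points, and meet as many general linear spaces, as a
count of parameters allows. Exceptions do occur. The proof is by degeneration
to elliptic scrolls.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The classical interpolation problem asks how many general points of $\Pp^r$ can
be imposed on the varieties of a given family. If the family has dimension $D$
and its members have codimension $a$, one expects the answer to be
$\lfloor D/a\rfloor$. The model is the rational normal curve through $r+3$
points. For curves with general moduli the problem is solved. Atanasov, Larson
and Yang \cite{ALY} treated non-special curves, whose normal bundles satisfy
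interpolation with three exceptions, all of genus two, and Larson and Vogt
\cite{LV} treated all Brill--Noether curves.

Much less is known in higher dimension. Rational normal scrolls were considered
in \cite{CRV}, \cite{EP} and \cite{Co}, and Landesman \cite{La} proved that all
smooth varieties of minimal degree satisfy interpolation. There are also results
for del Pezzo surfaces \cite{LP} and for quadratic Veronese varieties of odd
dimension \cite{Sh}. The related problem of prescribing rulings of a rational
scroll is studied in \cite{Ran} and \cite{CLV}. All these varieties are rational.
For scrolls of positive genus we know of no result in the literature. The first
case, that of elliptic normal surface scrolls, falls under
\cite[Question 9.5.4]{La2}.

Here we consider the direct analogue of non-special curves. Let $C$ be a smooth
curve of genus $g\geq1$, and let $E$ be a vector bundle of rank $k\geq 2$ and
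degree $d$ on $C$ with $H^1(E)=0$. The image of a birational morphism from
$\Pp(E)$ into $\Pp^r$ defined by sections of $E$ is a \emph{non-special scroll} of
dimension $k$, degree $d$ and genus $g$. For $k+2\leq r+1\leq d-k(g-1)$ these
scrolls form an irreducible family, with general moduli, of dimension
\begin{equation}\label{eq:D}
D=(k^2+3)(g-1)+(r+1)\bigl(d-k(g-1)\bigr)
\end{equation}
(see \cite{APS} and \cite{CCFM} for surfaces). Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $k\geq2$. The following holds for all but finitely many triples $(d,g,r)$
with $g\geq1$ and $k+2\leq r+1\leq d-k(g-1)$. Let
$\Gamma_1,\dots,\Gamma_m\subset\Pp^r$ be general linear spaces, with
$\dim\Gamma_i=r-k-a_i$ and $1\leq a_i\leq r-k$. There is a non-special scroll of
dimension $k$, degree $d$ and genus $g$ meeting all of them if and only if
$\sum a_i\leq D$. In particular, such a scroll passes through $m$ general points
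if and only if $m\leq D/(r-k)$.
\end{theorem}

Equivalently, interpolation holds as soon as $d$ exceeds a bound depending only
on $k$, and not on $g$ or $r$. In general the exceptional set is not empty (see
Remark \ref{rem:exception}), and we do not determine it.

The proof has three ingredients. First, we specialize some of the points onto
rulings, $k$ at a time. A symmetry argument then reduces the problem to two
vanishing statements, neither of which has to be proved in its sharp numerical
range (Proposition \ref{prop:rulings}). Secondly, we obtain $C$ by adding small
handles to an elliptic curve $C_0$. To first order, each handle imposes $k^2+3$
explicit linear conditions on a space of matrix valued functions on
$C_0\times C_0$ (Proposition \ref{prop:deg}). Finally, the rank of many general
conditions is controlled, up to a bounded error, by the rank of a single one on
all subspaces (Lemma \ref{lem:stat}). This last step adapts an argument of
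{\AA}dlandsvik \cite{Ad} and of Blomenhofer and Casarotti \cite{BC} on secant
varieties. We also use the Gale transform, as is done for rational varieties in
\cite{EP} and \cite{LP}.

Here is the plan. In \S\,\ref{S:prelim} we restate the theorem as a maximal rank
problem, depending on the codimension $a$ of the scroll and on the codimension
$b$ of an associated scroll. The three ingredients are in \S\,\ref{S:rulings} and
\S\,\ref{S:deg}. We treat the case where $a$ and $b$ are both large in
\S\,\ref{S:large}, the case of fixed $a$ in \S\,\ref{S:a}, and the case of fixed
$b$ in \S\,\ref{S:b}, where the proof is completed.

\section{Notation and preliminaries}\label{S:prelim}

We work over $\CC$. Given $k,d,g,r$ as in Theorem \ref{thm:main}, we set
\[
n:=r+1,\qquad \chi:=d-k(g-1),\qquad a:=r-k\geq1,\qquad c:=\chi-n\geq0 .
\]
The scrolls with $c=0$ are the linearly normal ones.

If $U$ is a finite dimensional space of rational sections of a vector bundle,
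$\rk U$ denotes the dimension of its space of values at a general point. On a
curve, $U(-Z)$ denotes the subspace vanishing on the divisor $Z$. We will often
use three elementary facts.
\begin{enumerate}[(F1)]
\item Let $x$ be a general point of a curve, and let $U^i_x$ be the space of
$i$-th derivatives at $x$ of the elements of $U(-ix)$. Then
$U^0_x\supseteq U^1_x\supseteq\cdots$. To see this, let an element of
$U(-(i+1)x)$ vary with $x$ and differentiate. In particular $U^1_x\neq0$ if
$U(-x)\neq0$.
\item If $G$ is a semistable bundle of slope $\mu$ on an elliptic curve and
$U\subseteq H^0(G)$, then $\dim U\leq\max\{1,\mu\}\rk U$. This follows from the
Harder--Narasimhan filtration of the sheaf generated by $U$.
\item For $U\subseteq W^{\oplus h}$, the $l$-th \emph{graded piece} of $U$ consists
of the $l$-th components of those elements whose earlier components vanish. If a
linear map on $W$ is applied componentwise, its rank on $U$ is at least the sum
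of its ranks on the graded pieces.
\end{enumerate}

\subsection{The evaluation map}
Let $\HH$ be the stack of triples $(C,E,F)$, with $C$ and $E$ as in the
introduction and $F\in\CC^n\otimes H^0(E)$. It is a vector bundle over an open
substack of the stack of pairs $(C,E)$. Hence it is smooth and irreducible, of
dimension $D$.

The general triple defines a scroll $X\subset\Pp^r$. Indeed, a general $E$ with
$\chi(E)\geq k+1$ is globally generated. For $g=1$ this follows from
semistability. For $g\geq2$ it holds because, among the stable bundles with
positive Euler characteristic, those with $H^1\neq0$ have codimension at least two
\cite{Su}. Applying this also to a general elementary transform of $E$, one sees
that $H^0(E)$ defines a birational morphism, and so does a general subspace of
dimension $n\geq k+2$.

Locally $F=F(z)$ is an $n\times k$ matrix, whose columns span the cone
$\Pi_z\subset\CC^n$ over a ruling. Define $\sigma_z\colon\Pi_z\to\CC^n/\Pi_z$ by
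$F(z)w\mapsto F'(z)w$. For a general triple and a general $z$,
\begin{equation}\label{eq:sigma}
\rk\sigma_z=\min\{k,n-k\}.
\end{equation}
This is checked on a direct sum of line bundles, with the $n$ sections evenly
distributed among the summands. It holds also for $n=k+1$.

The tangent space to $\HH$ at a general triple is $H^0(\N)$, where $\N$ is the
normal sheaf of the map $C\to G(k,n)$, $z\mapsto\Pi_z$. At a general member of a
family of birational maps from curves, no tangent vector gives a non-zero torsion
section of the normal sheaf \cite[\S\,6]{AC}. So $\N$ is locally free, of rank
\[
R:=k(n-k)-1=ka+k-1,
\]
with general fibre $\N_z={\rm Hom}(\Pi_z,\CC^n/\Pi_z)/\CC\sigma_z$. For general
$w\in\Pi_z$, evaluation at $w$ maps $\N_z$ onto the normal space
$N_p=(\CC^n/\Pi_z)/\CC\sigma_z(w)$ of $X$ at $p=[w]$. For general points
$p_1,\dots,p_m$ of a general $X$ we obtain
\[
\ev_m\colon H^0(\N)\longrightarrow N_{p_1}\oplus\dots\oplus N_{p_m}.
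\]

\begin{lemma}\label{lem:rado}
If $\ev_m$ has maximal rank for all $m$, then the conclusion of Theorem
\ref{thm:main} holds for $(d,g,r)$.
\end{lemma}
\begin{proof}
The inequality $\sum a_i\leq D$ is necessary by a dimension count. Assume it
holds. The images in $H^0(\N)^\vee$ of any $l$ of the spaces $N_{p_i}^\vee$ span a
space of dimension $\min\{D,al\}$, which is at least the sum of the corresponding
$a_i$. This is Rado's criterion \cite{Rad} for the existence of $a_i$ vectors in
each $N_{p_i}^\vee$ whose images are all independent. Choose $\Gamma_i$ through
$p_i$ so that its tangent space maps isomorphically onto the annihilator of these
$a_i$ vectors. Then the projection from the incidence correspondence
$\{(X,p_i,\Gamma_i): p_i\in X\cap\Gamma_i\}$ to the product of Grassmannians is
smooth at this point, hence dominant.
\end{proof}

A \emph{marked point} of a triple is a pair $(z,w)$ with $0\neq w\in E_z^\vee$. Its
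\emph{value} is $F(z)w\in\CC^n$. The kernel and the cokernel of $\ev_m$ are those of
the differential, at a general point, of the map sending a triple with $m$ marked
points to its $m$ values.

\subsection{Associated scrolls}\label{SS:assoc}
Let $M$ be a bundle of rank $k$ on $C$ which is \emph{acyclic}, i.e.\
$H^0(M)=H^1(M)=0$. It has a \emph{Szeg\H{o} kernel} $\Sz(x,y)$ (cf.\ \cite{BB}). In
local coordinates and trivializations this is a $k\times k$ matrix, with polar part
$I/(x-y)$. For a column vector $v$, $\Sz(\cdot,y)v$ is the unique section of $M(y)$
with residue $v$. For a row vector $w$, $w\Sz(x,\cdot)$ is the unique section of
$\omega_C\otimes M^\vee(x)$ with residue $-w$.

\begin{definition}
A \emph{Cauchy datum} consists of $C$, an acyclic $M$, pairs $(y_i,v_i)$ for
$1\leq i\leq\chi$, called \emph{rows}, and pairs $(x_j,w_j)$ for $1\leq j\leq n'$, called
\emph{columns}. We require that $y_i\neq x_j$, and that the vectors attached to any one
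point of $C$ be independent.
\end{definition}

Let $E\supset M$ be generated by $M$ and the sections $s_i:=\Sz(\cdot,y_i)v_i$. Let
$E'$ be generated by $\omega_C\otimes M^\vee$ and the $s'_j:=w_j\Sz(x_j,\cdot)$. Both
bundles are non-special, and the $s_i$, resp.\ the $s'_j$, form a basis of their
sections. Put
\[
\eta_i:=\bigl(w_j\Sz(x_j,y_i)v_i\bigr)_{j}\in\CC^{n'}.
\]
Given $\xi_1,\dots,\xi_\chi\in\CC^n$, set $F=\sum\xi_i\otimes s_i$. The triple $(C,E,F)$
has $m=\chi+n'$ marked points. The first $\chi$ are the coefficients of the $v_i$ in
the residues, and their values are the $\xi_i$. The others are the $(x_j,w_j)$, and
their values are the columns of the matrix
\begin{equation}\label{eq:Psi}
\Psi:=\sum_{i=1}^{\chi}\xi_i\otimes\eta_i\in\CC^n\otimes\CC^{n'}.
\end{equation}
This parametrizes an open substack of the marked triples: one recovers $M$ as the
elementary transform of $E$ at the first $\chi$ marked points. Hence $\ev_m$ has the
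same kernel and cokernel as the differential $d\Psi$ with respect to the Cauchy
datum, the $\xi_i$ being general and fixed.

By symmetry, the Cauchy datum is equivalent to the triple $(C,E',(s'_j))$ with $m$
marked points, whose values are the standard basis of $\CC^{n'}$, up to sign, and the
$\eta_i$. This triple defines the \emph{associated}, or Gale dual, scroll
$Y\subset\Pp^{n'-1}$ (cf.\ \cite{EP}). It is a general linearly normal scroll of genus $g$,
dimension $k$ and codimension $b:=n'-k-1$. So in \eqref{eq:Psi} we may think that $Y$
varies among the scrolls through the coordinate points, and that the $\eta_i$ vary on
the cone over $Y$.

For fixed $k,g,c$ we write $\ev(a,b)$ for $\ev_m$. One computes
\begin{equation}\label{eq:Lambda}
ma-D=ab-\Lambda,\qquad \Lambda:=(k^2+3)(g-1)+(k+1)c+(k+1)^2 .
\end{equation}

\subsection{Adding handles}
The following construction is standard (see \cite{TZ} for line bundles).

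\begin{constr}\label{constr:sew}
Let $M$ be acyclic on $C$. Take disjoint discs of radius $2$ around $p,q\in C$, with
coordinates $\zeta,\zeta'$ and trivializations of $M$, and take $\gamma\in GL_k$. For small
$\tau\neq0$, remove the discs of radius $|\tau|^2$ and identify the annuli
$|\tau|^2<|\zeta|,|\zeta'|<1$ by $\zeta\zeta'=\tau^2$. Glue the sections of $M$ by
$\varphi_p(\zeta)=(\tau/\zeta)\gamma\varphi_q(\zeta')$. One gets a bundle $M_\tau$ on a curve
whose genus is larger by one.
\end{constr}

\begin{lemma}\label{lem:sew}
The bundle $M_\tau$ is acyclic. For $x\neq y$ outside the discs its Szeg\H{o} kernel
is holomorphic in $\tau$ and in the data, and it equals
\[
\Sz(x,y)+\tau\bigl(\Sz(x,p)\gamma\Sz(q,y)+\Sz(x,q)\gamma^{-1}\Sz(p,y)\bigr)+O(\tau^2).
\]
If several handles are added at once, the first order terms add up.
\end{lemma}
\begin{proof}
Let $\varphi$ be a section of $M_\tau(y)$ with residue $v$. Split its Laurent series
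into principal parts $\varphi^-_p,\varphi^-_q$ and regular parts $\varphi^+_p,\varphi^+_q$.
Since $M$ is acyclic, outside the unit discs we have
\[
\varphi=\Sz(\cdot,y)v+\frac1{2\pi i}\oint_{|\zeta|=1}\Sz(\cdot,\zeta)\varphi^-_p\,d\zeta
+\frac1{2\pi i}\oint_{|\zeta'|=1}\Sz(\cdot,\zeta')\varphi^-_q\,d\zeta' .
\]
The gluing condition is equivalent to
\[
\varphi_p^-(\zeta)=\frac\tau\zeta\,\gamma\,\varphi_q^+\Bigl(\frac{\tau^2}\zeta\Bigr),\qquad
\varphi_q^-(\zeta')=\frac\tau{\zeta'}\,\gamma^{-1}\varphi_p^+\Bigl(\frac{\tau^2}{\zeta'}\Bigr).
\]
On the Banach space of principal parts which are bounded outside the discs of radius
$1/2$, this reads $\varphi^-=\tau A_\tau(v,\varphi^-)$, with $A_\tau$ a bounded linear operator
depending holomorphically on $\tau$. For small $\tau$ there is a unique solution, and the
equations show that it converges on the whole annuli. Uniqueness for $v=0$ gives
$H^0(M_\tau)=0$. Existence for all $y$ and $v$, together with the residue theorem, gives
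$H^1(M_\tau)=0$. To first order, $\varphi_p^-=\tau\gamma\Sz(q,y)v/\zeta$ and
$\varphi_q^-=\tau\gamma^{-1}\Sz(p,y)v/\zeta'$, whence the formula. The proof for several handles
is the same.
\end{proof}

\begin{lemma}\label{lem:gies}
Let $(C,E)$ be general, with $g\geq1$ and $\chi\geq k$. Then $\rk U\geq k\dim U/\chi$ for
every subspace $U$ of $H^0(E)^{\oplus h}$.
\end{lemma}
\begin{proof}
By (F3) we may assume $h=1$. The condition is open, because Grassmannians are compact.
For $g=1$ it follows from (F2). For $g>1$, add handles to an elliptic Cauchy datum. The
sections $s_i$ converge to the original ones as $\tau\to0$, so the inequality persists for
small $\tau$.
\end{proof}

\subsection{First cases}

\begin{lemma}\label{lem:first}
Fix $k,g,c$.
\begin{enumerate}[{\rm(i)}]
\item $\ev_m$ is surjective for $m\leq\chi+k+1$.
\item Injectivity of $\ev(a,b)$ is preserved when $a$ or $b$ increases. Surjectivity is
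preserved when $a$ or $b$ decreases.
\item $\ev(a,b)$ has maximal rank if $a=1$ or $b=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $n'=k+1$, the $\eta_i$ move freely in $\CC^{n'}$ by \eqref{eq:sigma}.

(ii) This is clear for $b$. To raise $a$, add a row with $\xi_{\chi+1}$ equal to the last
basis vector of $\CC^{n+1}$; then $d\Psi$ is block triangular. To lower $a$, divide $\CC^n$ by
$\xi_\chi$.

(iii) Since $\rk\sigma_z\geq2$, a linear map $\psi$ such that $\psi(w)\in\CC\sigma_z(w)$ for
general $w$ is a multiple of $\sigma_z$. So a non-zero section of $\N$ has non-zero image in
$N_p$ for general $p$. This settles the case $a=1$.

Let $b=1$. We show that $d\Psi$ has maximal rank for all $n\geq0$, by induction on $c$. For
$c=0$ this is the case $a=1$ applied to $Y$. For $n\leq k+1$, take $\xi_i=0$ for $i>n$ and apply
(i) to $Y$: the map is surjective.

Now let $c>0$ and $n>k+1$. No non-zero vector lies in the tangent spaces $T_\eta$ at all
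general points $\eta$ of the cone over $Y$. Indeed, by \eqref{eq:sigma} it would lie in all rulings,
and the linear forms vanishing on it would contradict Lemma \ref{lem:gies}. Hence $k+2$
general hyperplanes $T_{\eta_i}\subset\CC^{k+2}$ have zero intersection. Let the corresponding
$\xi_i$ have sum zero and span a subspace $\CC^{k+1}\subset\CC^n$. Then $d\Psi$ maps
$\bigoplus T_{\eta_i}$ isomorphically onto $\CC^{k+1}\otimes\CC^{k+2}$. On the quotients it induces
the map $d\Psi$ for $n-k-1$ and $c-1$, which has maximal rank by induction.
\end{proof}

\section{Points on rulings}\label{S:rulings}

A \emph{configuration of type} $(u,\nu)$ consists of $u$ general points $p_i$ and $\nu$ general
rulings $\Pi_l=\Pi_{z_l}$ of a general scroll. Let $\mathcal A_l\subseteq\N_{z_l}$ be the image of
$\fsl(\Pi_l)$ under $\theta\mapsto\sigma_{z_l}\theta$. Consider the maps
\[
\ev'\colon H^0(\N)\to\bigoplus_i N_{p_i}\oplus\bigoplus_l\N_{z_l},\qquad
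\ev''\colon H^0(\N)\to\bigoplus_i N_{p_i}\oplus\bigoplus_l\N_{z_l}/\mathcal A_l,
\]
and let $Q'$ and $Q''$ be their cokernels.

\begin{definition}
The type $(u,\nu)$ is \emph{rigid} if $\ev'$ is injective. It is \emph{free} if $Q''=0$.
\end{definition}

\begin{remark}\label{rem:blocks}
Call \emph{block} a set of $k$ independent marked points over the same point of $C$. Triples
with $u$ marked points and $\nu$ blocks form a smooth irreducible stack. The space $Q'$ is the
cokernel of the differential of the map taking values. The space $Q''$ is obtained by
dividing further by the variations $F'(z_l)\theta$ of the values of each block, for all
$k\times k$ matrices $\theta$. In this form $Q'$ and $Q''$ are defined at every point of the stack,
and their dimensions are upper semicontinuous.
\end{remark}

\begin{lemma}\label{lem:cartan}
Let $\pi_l\colon\fsl(\Pi_l)\to Q$, $1\leq l\leq\nu$, be the general member of an irreducible family
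of $\nu$-tuples of linear maps which is stable under permutation of the indices. Let
$\ft_l\subset\fsl(\Pi_l)$ be the diagonal subalgebra for a general basis of $\Pi_l$. Then either the
induced map $\pi\colon\bigoplus\ft_l\to Q$ is injective, or its image is $\sum_l\pi_l(\fsl(\Pi_l))$.
\end{lemma}
\begin{proof}
The family of all the data, ordered bases included, is irreducible. It is stable under
permutation of the indices and of the vectors of each basis. So, for general data, if one root
of one $\ft_l$ vanishes on $\ker\pi$, then all roots of all the $\ft_l$ do, and $\ker\pi=0$.

Otherwise there is $(\theta_l)\in\ker\pi$ such that every $\theta_l$ has distinct eigenvalues. At a
general member of a family of linear maps, any derivative sends the kernel into the image
(cf.\ \cite{Fl}). Varying the basis of $\Pi_l$, we find that $\pi_l([\fsl(\Pi_l),\theta_l])$ lies in the
image of $\pi$. Since $[\fsl(\Pi_l),\theta_l]+\ft_l=\fsl(\Pi_l)$, the lemma is proved.
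\end{proof}

\begin{proposition}\label{prop:rulings}
If $m=u+k\nu$, then
\[
\dim\coker(\ev_m)\leq\max\{\dim Q'-(k-1)\nu,\ \dim Q''\}.
\]
In particular, if $(u,\nu)$ is both rigid and free, then $\ev_m$ has maximal rank.
\end{proposition}
\begin{proof}
Specialize $k\nu$ of the points to general bases of the $\Pi_l$. The map from $\N_{z_l}$ to the
sum of the $k$ normal spaces is surjective, with kernel $\sigma_{z_l}\ft_l\cong\ft_l$. So the
cokernel of the specialized evaluation map is that of $\bigoplus\ft_l\to Q'$. The inequality
follows from Lemma \ref{lem:cartan} and semicontinuity. If the type is rigid, then
$\dim Q'-(k-1)\nu=ma-D$, which gives the last assertion.
\end{proof}

\section{Degeneration to elliptic scrolls}\label{S:deg}

\subsection{General linear conditions}
A \emph{condition of size} $e$ on a vector space $H$ is an $e$-tuple of linear forms on $H$,
depending on a parameter in an irreducible variety. For $U\subseteq H$ we denote by $\rho(U)$ the
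rank on $U$ of the general such tuple. We always assume that $\rho(U)>0$ if $U\neq0$. The condition
is \emph{balanced} on $H$ if $\rho(U)\geq e\dim U/\dim H$ for all $U$.

\begin{lemma}[cf.\ \cite{Ad}, \cite{BC}]\label{lem:stat}
Consider two conditions on $H$, of sizes $e_1,e_2$ and rank functions $\rho_1,\rho_2$. Impose the
$i$-th one $l_i$ times, with general parameters, and let $\Delta$ be the dimension of the space of
solutions. Set $e=e_1+e_2$ and $L=l_1e_1+l_2e_2$.
\begin{enumerate}[{\rm(i)}]
\item $\Delta\leq e^2+\max_U\{\dim U-l_1\rho_1(U)-l_2\rho_2(U)\}$.
\item If $\rho_i(U)\geq\kappa_i\dim U$ for all $U$, with $\kappa_i>0$ and $\sum\kappa_i(l_i-e^2)\geq1$, then
$\Delta=0$.
\item If both conditions are balanced, then
\[
\Delta\leq\max\{\dim H-L,\ 2e^2\}\quad\text{and}\quad\Delta\leq\max\{\dim H-L+2e^3,\ 0\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Call \emph{member} the span in $H^\vee$ of a tuple. Let $\Sigma_j$ be the sum of $l_i+j$ general
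members of each kind $i$. For a further general member $T$ of kind $i$, the number
$\dim(T\cap\Sigma_j)$ is non-decreasing in $j$ and at most $e_i$. So there is $j\leq e$ such that
$T\cap\Sigma_j=T\cap\Sigma_{j+1}$ for both kinds.

Thus $T\cap\Sigma_j$ is unchanged if a general member is added to $\Sigma_j$, hence also if one member
of $\Sigma_j$ is replaced by another general one. So it depends only on $T$. Let $H'$ be the span
of these intersections, for general $T$ of both kinds. Then $H'$ is contained in the general
$\Sigma_j$.

Let $T$ be one of the members of $\Sigma_j$. Replacing it by a new general member, we get a sum
which contains $H'$ and all the other members, and which meets $T$ inside $H'$. So the members of
$\Sigma_j$ are independent modulo $H'$. If $U\subseteq H$ is the annihilator of $H'$, this means that
\begin{equation}\label{eq:stat}
{\rm codim}\,\Sigma_j=\dim U-\sum_i(l_i+j)\rho_i(U).
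\end{equation}
Since $\Delta\leq{\rm codim}\,\Sigma_j+je$, we get (i).

For (ii), some $l_i$ exceeds $e^2$. Set aside $e^2$ members of that kind. By (i) the others leave a
space of dimension at most $e^2$, which is then killed by those set aside.

For (iii), suppose first that $L\leq\dim H-e^2$. Then \eqref{eq:stat} is at most $\dim H-L-je$, so
$\Delta=\dim H-L$. Otherwise $\Delta\leq2e^2$ by (i). If $L\geq\dim H+e^3$, then $\Delta=0$ by (ii). Both
inequalities follow.
\end{proof}

\subsection{Handles and rows}
We call \emph{base} a Cauchy datum on an elliptic curve $C_0$, with $n$ rows and $n'$ columns, some
of the columns being grouped into blocks. Let $E,E'$ be its bundles, and put $V=H^0(E)$ and
$W=H^0(E')$. We identify a linear form $(T_{ij})$ on $\CC^n\otimes\CC^{n'}$ with
\[
t(y,x)=\sum T_{ij}\,s_i(y)\,s'_j(x)\in V\otimes W,
\]
which is locally a $k\times k$ matrix. Taking for $\xi_i$ the standard basis, the base gives a marked
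triple. The duals of its spaces $Q'$ and $Q''$ (see Remark \ref{rem:blocks}) are subspaces
\[
\T''\subseteq\T'\subseteq V\otimes W .
\]

\begin{definition}
The \emph{handle condition} on $V\otimes W$, of size $k^2+3$, consists of the partial derivatives of
\begin{equation}\label{eq:handle}
\tr\bigl(\gamma\,t(q,p)\bigr)+\lambda\tr\bigl(\gamma^{-1}t(p,q)\bigr)
\end{equation}
with respect to its parameters $\gamma\in GL_k$, $\lambda\in\CC$ and $p,q\in C_0$.

For $h=1$ or $h=k$, the \emph{$h$-row condition}, of size $hk+1$, consists of the entries of the row
vectors $\xi_i(t)(z)$, $1\leq i\leq h$, and of $\sum_i\xi_i(t)'(z)v_i$. Here $\xi_i(t)\in W$ is the contraction,
and the parameters are $\xi_i\in V^\vee$, $v_i\in\CC^k$ and the point $z$.
\end{definition}

For $\lambda=0$ the handle condition consists of
\begin{equation}\label{eq:lambda0}
t(q,p),\quad\tr\bigl(\gamma\,\partial_yt(q,p)\bigr),\quad\tr\bigl(\gamma\,\partial_xt(q,p)\bigr),\quad
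\tr\bigl(\gamma^{-1}t(p,q)\bigr).
\end{equation}

\begin{proposition}\label{prop:deg}
Let a base have $\nu$ blocks and $u$ other marked points, and write $c=c_1+kc_2$ with $c_1,c_2\geq0$.
For a configuration of type $(u+c_1,\nu+c_2)$ in genus $g$, the dimension of $Q'$ is at most that of
the subspace of $\T'$ defined by $g-1$ general handle conditions, $c_1$ general $1$-row conditions and
$c_2$ general $k$-row conditions. The same holds for $Q''$ and $\T''$.
\end{proposition}
\begin{proof}
Add to the base $c_1$ single rows and $c_2$ blocks of rows, with values $\tau\xi_i$. Then add $g-1$
handles as in Construction \ref{constr:sew}, with parameters $\tau\mu$, where $\mu\neq0$ depends on the
handle. By Lemma \ref{lem:sew},
\[
\Psi=\Psi_0+\tau\Psi_1+O(\tau^2),
\]
where $\Psi_0$ is the matrix of the base, and $\Psi_1$ has one term for each new row and each handle.
The form $t$ takes the value $\xi_i(t)(y_i)v_i$ on the term of a new row. On the term of a handle it
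takes the value \eqref{eq:handle}, after renaming $(\mu\gamma,\mu^2)$ as $(\gamma,\lambda)$.

Keep the $\xi_i$ fixed and let $\tau\to0$. The derivatives of $\Psi$ with respect to the parameters of
the base tend to those of $\Psi_0$. The further variations which define $Q''$ at the $\nu$ original blocks
tend to those of the base. The derivatives with respect to the new parameters, divided by $\tau$,
tend to the derivatives of $\Psi_1$, which are the listed conditions. We conclude by semicontinuity.
\end{proof}

Row conditions make sense for any vector space $V$ and on a curve of any genus. We will need the
next lemma in that generality.

\begin{lemma}\label{lem:row}
Let $W=H^0(E')$ have dimension $n'\geq k+1$ and satisfy the inequality of Lemma \ref{lem:gies}. Let
$\dim V\geq h$. For $U\subseteq V\otimes W$ set $\delta=\dim U/\dim(V\otimes W)$. Then the image
$\bar U\subseteq W^{\oplus h}$ of $U$ under general $\xi_1,\dots,\xi_h$ has dimension at least $hn'\delta$, and for
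the $h$-row condition
\[
\rho(U)\geq\min\{hn'\delta,\ \lceil hk\delta\rceil+1\}.
\]
In particular this condition is balanced on $V\otimes W$.
\end{lemma}
\begin{proof}
Successive general $\xi_i$ impose non-increasing numbers of conditions on $U$, and $\dim V$ of them
kill it. So $\dim\bar U\geq h\dim U/\dim V=hn'\delta$, and therefore $\rk\bar U\geq hk\delta$. If $\bar U(-z)=0$,
then $\rho(U)=\dim\bar U$. Otherwise $\rho(U)=\rk\bar U+1$, by (F1).
\end{proof}

\section{Interpolation for $a$ and $b$ large}\label{S:large}

\begin{proposition}\label{prop:large}
There is $a_*$, depending only on $k$, such that $\ev(a,b)$ has maximal rank for all $g\geq1$, $c\geq0$
and $a,b\geq a_*$.
\end{proposition}
\begin{proof}
Put $e_1=k^2+3$, $e_2=k+1$, $e=e_1+e_2$ and $\nu=2e^3$. Take a general base with $\nu$ blocks. The bundles
$E$ and $E'$ are general, hence semistable, of slopes $A=n/k$ and $B=n'/k$. Let $\rho_1$ and $\rho_2$ be the
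rank functions of the handle condition and of the $1$-row condition.

\begin{claim}\label{cl:dense}
There is $\epsilon>0$, depending only on $k$, such that for $n$ and $n'$ large, and for every
$U\subseteq V\otimes W$, one has $\rho_i(U)\geq e_i\min\{1,(1+\epsilon)\delta\}$, where $\delta=\dim U/(nn')$.
\end{claim}

We first deduce the proposition. For $b$ large, Lemma \ref{lem:first} shows that on the base the
evaluation at the points outside the blocks is already injective. For $n\geq2k$, each $\mathcal A_l$ has
dimension $k^2-1$ by \eqref{eq:sigma}. Hence
\[
\dim\T'=ab-(k+1)^2+(k-1)\nu,\qquad\dim\T''=\dim\T'-(k^2-1)\nu .
\]
For $a$ and $b$ large both numbers exceed $nn'/(1+\epsilon)$. So both conditions are balanced on $\T'$
and on $\T''$. Apply Proposition \ref{prop:deg} with $c_1=c$, and Lemma \ref{lem:stat}(iii) with
$L=\Lambda-(k+1)^2$. We get
\[
\dim Q'\leq\max\{ab-\Lambda+(k-1)\nu,\ 2e^2\},\qquad\dim Q''\leq\max\{ab-\Lambda,\ 0\}.
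\]
By Proposition \ref{prop:rulings} and \eqref{eq:Lambda}, $\ev(a,b)$ has maximal rank.

It remains to prove the claim. For $\rho_2$ use Lemma \ref{lem:row}: either $\lceil k\delta\rceil=k$, or
$k\delta+1\geq k^2\delta/(k-1)$, and $k^2/(k-1)>k+1$.

For $\rho_1$, let $U\neq0$ and let $\varrho=\rk U\leq k^2$ be its rank on $C_0\times C_0$. The two factors play
symmetric roles, so we may assume $B\geq A$. Let $U_p$ be the restriction of $U$ to a general curve
$x=p$. Applying (F2) twice, we find
\begin{equation}\label{eq:twice}
\dim U\leq B\dim U_p\leq\varrho AB,\qquad\text{hence}\quad\varrho\geq k^2\delta .
\end{equation}
If $\dim U\leq\varrho B$, then $\rho_1(U)\geq\varrho\geq Ak^2\delta$, and we are done.

So assume $\dim U>\varrho B$. Then $\varrho<\dim U_p<\dim U$ by \eqref{eq:twice}. By (F1), the first inequality
gives an element of $U$ which vanishes at $(q,p)$ and has $\partial_yt(q,p)\neq0$. The second gives an
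element which vanishes along $x=p$ and has $\partial_xt(q,p)\neq0$. So the first $k^2+2$ forms in
\eqref{eq:lambda0} have rank $\varrho+2$ on $U$.

Suppose that the last form in \eqref{eq:lambda0} is independent of these, so that $\rho_1(U)\geq\varrho+3$. If
$\varrho=k^2$ we are done. Otherwise $\varrho\leq k^2-1$, and
\[
\varrho+3\geq\Bigl(1+\frac3{k^2-1}\Bigr)k^2\delta=\Bigl(e_1+\frac3{k^2-1}\Bigr)\delta .
\]

Suppose finally that the last form depends on the others. As $\gamma$ is general, an element of $U$
vanishing doubly along a general curve $x=p$ then vanishes along $y=p$. Let $U_i\subseteq U$ consist of
the elements vanishing doubly along $i$ general curves $x=p_1,\dots,x=p_i$. Then
$U_i\subseteq H^0(E(-p_1-\dots-p_i))\otimes W$, so (F1) and (F2) give
$\dim U_i/U_{i+1}\leq2\varrho\max\{A-i,1\}$. Moreover $U_i=0$ for $2i>B$. Thus, for $A\geq80$,
\[
\dim U\leq2\varrho\sum_{0\leq i\leq B/2}\max\{A-i,1\}\leq\varrho\Bigl(\frac34AB+4B\Bigr)\leq\frac45\varrho AB .
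\]
So $\varrho\geq\frac54k^2\delta$, and $\rho_1(U)\geq\varrho+2\geq\frac54(k^2+2)\delta\geq\frac{15}{14}e_1\delta$.
\end{proof}

\section{Interpolation in a fixed projective space}\label{S:a}

In this section $k$ and $n$ are fixed, with $a\geq2$. The word \emph{bounded} and the symbol $O(1)$ refer
to bounds depending only on $k$ and $n$.

For $n\geq2k$ we use bases with $\nu$ blocks and fewer than $k$ other columns. If $n>2k$ we take $M$ and
the rows general. If $n=2k$, so that $k\geq3$, we take $M=M_0\otimes\CC^k$, with $M_0$ a line bundle, and we put
$k$ rows at each of two points. Then $E=\mathcal L\otimes\CC^k$ with $\deg\mathcal L=2$.

\begin{lemma}\label{lem:fixed}
Let $n\geq2k$. There is $\epsilon>0$ with the following property. On such a base, impose general handle
conditions and general $h$-row conditions, of total size $L$, where $h=k$ is allowed only if $n>2k$.
\begin{enumerate}[{\rm(i)}]
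\item If $ka\nu\geq(1-\epsilon)L$, the solutions in $\T'$ have dimension at most $R\nu-L+O(1)$.
\item If $h=1$ and $ka\nu\leq(1+\epsilon)L$, the solutions in $\T''$ have bounded dimension.
\end{enumerate}
\end{lemma}
\begin{proof}
We view $t\in V\otimes W$ as a rational section $x\mapsto t(\cdot,x)$ of $V\otimes M^\vee$. For general $x$, set
\begin{gather*}
\K'_x=\{\phi\in H^0(E(-x))\otimes M_x^\vee:\ \tr\phi'(x)=0\},\\
\K''_x=H^0(E(-2x))\otimes M_x^\vee .
\end{gather*}
Their dimensions are $R$ and $k(n-2k)<ka$.

\smallskip\noindent\emph{Step 1.} Let $U$ be a subspace of $\T'$ (resp.\ of $\T''$). We construct $U_0\subseteq U$
and subspaces $P_x$ of $\K'_x$ (resp.\ of $\K''_x$), of some dimension $j$, such that
\begin{equation}\label{eq:P}
\dim U\leq j\nu+O(1),\qquad P_q=(U_0)^1_q=\bigl(U_0(-2p)\bigr)^1_q
\end{equation}
for general $p$ and $q$, in the notation of (F1).

Let $Z=\sum z_l$ be the divisor of the blocks. Let $Z_0$ be the reduced divisor of the rows and of the
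other columns, which has bounded degree. Let $\phi_l(y)$ be the residue of $t$ along $x=z_l$. For $t\in\T'$,
variation of the vectors $w_j$ of the block gives $\phi_l(z_l)=0$, and variation of $z_l$ gives
$\tr\phi_l'(z_l)=0$. For $t\in\T''$ we have $\phi'_l(z_l)=0$.

So $t(z,z)$ is regular along $Z$, and it lies in $H^0({\rm End}\,M(Z_0))$. This space has bounded dimension,
since $M$ is semistable. If $t(z,z)=0$, then $\partial_yt(z,z)$ is a section of ${\rm End}\,M(2Z_0+Z)$ with
residue $\phi'_l(z_l)$ at $z_l$. Hence its trace (resp.\ the section itself) also lies in a space of bounded
dimension. Therefore a subspace $U_0\subseteq U$ of bounded codimension takes its general values in $\K'_x$
(resp.\ in $\K''_x$).

If $(U_0(-2p))^1_q\neq(U_0)^1_q$, replace $U_0$ by $U_0(-2p)$. After at most $R$ replacements we have equality,
and we put $P_x=(U_0)^1_x$. A non-zero section of $V\otimes M^\vee(Z_0+Z)$ vanishes at $x$ to order at most
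$\nu+O(1)$. So (F1) gives the inequality in \eqref{eq:P}.

\smallskip\noindent\emph{Step 2.} Assume $j>0$. By \eqref{eq:P} and (F1), the values of $U_0$ at $p$ and $q$ include
$P_p\oplus P_q$, and so do the derivatives of the elements of $U_0(-p-q)$.

The $k^2+1$ derivatives of \eqref{eq:handle} with respect to $\gamma$ and $\lambda$ depend only on the values
$t(\cdot,p)$ and $t(\cdot,q)$. Let $\rho_0$ be their rank on $P_p\oplus P_q$. On $U_0(-p-q)$ the other two derivatives
are $\tr(\gamma\,\partial_xt(q,p))$ and $\lambda\tr(\gamma^{-1}\partial_xt(p,q))$, and these are independent. So for the handle
condition
\begin{equation}\label{eq:rho0}
\rho(U)\geq\rho_0+2,\qquad\rho_0\geq\rk P_p+1 .
\end{equation}
The second inequality is obtained by setting $\lambda=0$; here $P_p$ is regarded as a space of sections
of $E^{\oplus k}$. In the same way, for the $h$-row condition, $\rho(U)$ exceeds by at least one the rank of
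$(\xi_1,\dots,\xi_h)$ on $P_z$.

Let $G_1,\dots,G_k\subseteq V$ be the graded pieces of $P_x$ with respect to a general basis of $M_x$. By (F3),
$\rk P_x\geq\sum\rk G_l$, and the rank of $(\xi_1,\dots,\xi_h)$ on $P_x$ is at least $\sum\min\{h,\dim G_l\}$.

\smallskip\noindent\emph{Step 3.} We prove (i). Let $U\subseteq\T'$ and $i=R-j$. For either condition, of size $e$, we
show that for a suitable $\epsilon>0$
\begin{equation}\label{eq:loss}
\rho(U)\geq e-(1-\epsilon)\frac{e\,i}{ka}.
\end{equation}
For $j=0$ this holds because $R>ka$. Let $j>0$.

The spaces $G_1,\dots,G_{k-1}$ lie in $H^0(E(-x))$, which has dimension $a+1$. By the trace condition, $G_k$
lies in the $a$-dimensional space of sections of a general elementary transform of $E(-x)$ at $x$. The
respective codimensions $i_l$ add up to $i$. Since $h\leq a$, we have $\min\{h,\dim G_l\}\geq h-hi_l/a$. So for the
$h$-row condition $\rho(U)\geq hk+1-hi/a$, which gives \eqref{eq:loss}.

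If $n>2k$, the two bundles above are general, hence semistable, of slope at least $1$. By (F2),
$\rk G_l\geq k-ki_l/a$. So for the handle condition $\rho(U)\geq k^2+3-ki/a$, which again gives \eqref{eq:loss}.

Let $n=2k$. Then $\K'_p=H^0(\mathcal L(-p))\otimes\fsl_k$, and evaluation at $q$ and at $p$ identifies
$\K'_p\oplus\K'_q$ with $\fsl_k\oplus\fsl_k$. The $k^2+1$ forms of Step 2 span the space of pairings with
\[
\bigl(\theta\gamma,\ \lambda\gamma^{-1}(\mu I-\theta)\bigr),\qquad\theta\in\mathfrak{gl}_k,\ \mu\in\CC .
\]
They are independent on $\fsl_k\oplus\fsl_k$. Indeed, if both matrices were scalar for some $(\theta,\mu)\neq0$,
then $\gamma$ would satisfy a non-trivial equation of degree at most two, whereas $k\geq3$.

This family of spaces is preserved by simultaneous conjugation, by rescaling each summand, and by
exchanging the summands. The group so generated acts irreducibly on $\fsl_k\oplus\fsl_k$. The rank function
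is submodular, so among the non-zero subspaces which minimize the ratio of rank to dimension there is a
largest one. It is invariant, hence it is the whole space. Thus
\[
\rho_0\geq(k^2+1)\frac jR,\qquad\rho(U)\geq k^2+3-(k^2+1)\frac iR,
\]
and \eqref{eq:loss} holds in this case too.

By \eqref{eq:P} and \eqref{eq:loss}, the quantity to be maximized in Lemma \ref{lem:stat}(i) is at most
\[
R\nu-L-i\Bigl(\nu-\frac{(1-\epsilon)L}{ka}\Bigr)+O(1).
\]
This proves (i).

\smallskip\noindent\emph{Step 4.} We prove (ii). Let $U\subseteq\T''$ and $j>0$. Then $n>2k$, so $a\geq k$. The $G_l$ lie in
$H^0(E(-2x))$, and $E(-2x)$ is semistable of positive degree at most $a$. Hence $\dim G_l\leq a$ and
$\rk G_l\geq k\dim G_l/a$. By Step 2, $\rho(U)\geq kj/a+3$ for the handle condition and $\rho(U)\geq j/a+1$ for the
$1$-row condition. Since $j<ka$, in both cases $\rho(U)\geq(1+\epsilon)ej/(ka)$ for a suitable $\epsilon>0$. This is
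trivially true also for $j=0$. By \eqref{eq:P}, the maximum in Lemma \ref{lem:stat}(i) is then bounded.
\end{proof}

\begin{proposition}\label{prop:a}
Fix $k\geq 2$ and $a\geq2$. There are constants $\epsilon,\beta>0$ such that:
\begin{enumerate}[{\rm(i)}]
\item if $\Lambda\geq\beta$, then $\ev_m$ has maximal rank for all $m$;
\item if $c=0$ and $0\leq u<k$, then the type $(n+u,\nu)$ is rigid for $ka\nu\geq(1-\epsilon)\Lambda+\beta$, and it is free for
$ka\nu\leq(1+\epsilon)\Lambda-\beta$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (i) it is enough to consider the values of $m$ with $|ma-D|<a$.

\smallskip\noindent\emph{The case $n\geq2k$.} For any $c$, consider the type $(\chi+u,\nu)$ with $0\leq u<k$. We apply
Proposition \ref{prop:deg} with $c_1=c$, so that $L=\Lambda-(k+1)^2$. Counting dimensions,
\begin{equation}\label{eq:index}
\dim Q'-\dim\ker(\ev')=R\nu-L+O(1).
\end{equation}
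If $ka\nu\geq(1-\epsilon)L$, then $\ker(\ev')$ has bounded dimension by Lemma \ref{lem:fixed}(i). A bounded number of
further rulings makes the type rigid.

If $ka\nu\leq(1+\epsilon)\Lambda-\beta$ with $\beta$ large, we can set aside a bounded number of the conditions and apply
Lemma \ref{lem:fixed}(ii) to the others. The conditions set aside kill the remaining solutions, so the type
is free.

This proves (ii), and the same statement for the type $(\chi+u,\nu)$ with any $c$. For (i), write $m=\chi+u+k\nu$.
Then $ka\nu=\Lambda+O(1)$, so for $\Lambda$ large the type is rigid and free. Proposition \ref{prop:rulings} applies.

\smallskip\noindent\emph{A vanishing for $n>2k$.} We show that, for a general effective divisor $Z$ on $C$ and a suitable
constant $\beta'$,
\begin{equation}\label{eq:van}
H^0(\N(-Z))=0\qquad\text{if}\quad ka\deg Z\geq D+\beta' .
\end{equation}
Write $c=c_1+kc_2$ with $0\leq c_1<k$. Put $L=(k^2+3)(g-1)+(k^2+1)c_2$ and $\nu=\lceil L/(ka)\rceil$. Formula \eqref{eq:index}
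holds for the type $(n+c_1,\nu+c_2)$, because $R-nk=-(k^2+1)$. We use Proposition \ref{prop:deg}, ignoring the
$1$-row conditions, and Lemma \ref{lem:fixed}(i) with $h=k$. They show that $\ker(\ev')$ has bounded dimension. So
$H^0(\N(-Z))=0$ for a general $Z$ of degree $\nu+c_2+O(1)$. Since $k^2+1+ka\leq kn$, we have
$ka(\nu+c_2)\leq D+O(1)$. This proves \eqref{eq:van}.

\smallskip\noindent\emph{The case $n<2k$.} Let $S$ be the kernel of $\mathcal O_C^{\oplus n}\to E$, of rank $a+1<k$. The dual of
$H^1(S^\vee)$ is the kernel of
\[
H^0(\omega_C)^{\oplus n}\to H^0(E\otimes\omega_C).
\]
This map is injective for a general triple. Indeed, let $E$ be a sum of general non-special line bundles, each
carrying either one section or a base point free pencil, and use the base point free pencil trick.

So $S^\vee$ is non-special. Non-speciality is an open condition on maps to $G(k,n)\cong G(a+1,n)$. Hence our map also
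defines a general non-special scroll of dimension $a+1$ and codimension $k-1$ in the dual space, with the same $\N$
and the same $D$. As $n>2(a+1)$, we may apply \eqref{eq:van} to it. Since $(a+1)(k-1)\geq ka+1$, we find that every
type $(u,\nu)$ with $(ka+1)\nu\geq D+\beta'$ is rigid for the original scroll.

On the other hand $\mathcal A_l=\N_{z_l}$, by \eqref{eq:sigma}. By Lemma \ref{lem:first}(i), every type with $u\leq\chi+k+1$ is
free. For $c=0$ we have $D=\Lambda+O(1)$, and (ii) follows. For (i), write $m=u+k\nu$ with $0\leq u<k$. Then
$ka\nu=D+O(1)$ and $D\geq\Lambda$, so for $\Lambda$ large the type is rigid and free.
\end{proof}

\section{Proof of the main theorem}\label{S:b}

The remaining case is handled by applying the previous section to the associated scroll.

\begin{proposition}\label{prop:b}
Fix $k\geq2$ and $b\geq2$. If $\Lambda$ is large enough, then $\ev(a,b)$ has maximal rank for all $a$.
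\end{proposition}
\begin{proof}
Here $n'=b+k+1$ is fixed, and $O(1)$ depends only on $k$ and $b$. Let $\Lambda_0=\Lambda-(k+1)c$. This is the number
\eqref{eq:Lambda} for the associated scroll $Y\subset\Pp^{n'-1}$. Let $\epsilon,\beta$ be the constants of Proposition
\ref{prop:a} for $Y$, with $\epsilon<1$. By Lemma \ref{lem:first}(ii) we may assume $|ab-\Lambda|<b$, so that
\[
bn=\Lambda_0+(k+1)c+O(1).
\]

In \eqref{eq:Psi}, group the $\eta_i$ into $\lfloor n/k\rfloor+\lfloor c/k\rfloor$ blocks on rulings $\Pi_l$ of $Y$, leaving fewer
than $2k$ single points. Let $\Psi'$ be the restriction of $d\Psi$ to the deformations which preserve the blocks.
Define $\pi_l\colon\fsl(\Pi_l)\to\coker\Psi'$ by
\[
\pi_l(\theta)=\sum\xi_i\otimes\sigma_{z_l}(\theta\eta_i),
\]
the sum being over the $l$-th block. The image of $\Psi'$ and the map $\pi_l$ depend on this block only through $z_l$ and
the tensor $\sum\xi_i\otimes\eta_i$. So the basis $(\eta_i)$ of $\Pi_l$ is general with respect to them. The deformations which
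separate the points of the block contribute $\pi_l(\ft_l)$ to the image of $d\Psi$. By Lemma \ref{lem:cartan}, it is enough
to prove:
\begin{enumerate}[(1)]
\item $\Psi'$ is injective;
\item the images of the $\pi_l$ span $\coker\Psi'$.
\end{enumerate}

Both properties are open, so each may be checked for its own special choice of the $\xi_i$. Write
$\CC^n=\CC^{n_1}\oplus\CC^{n_2}$, with $k$ dividing $n_1$ and $n_2\geq k$. Let the $\xi_i$ of $n_1/k$ blocks form a basis of
$\CC^{n_1}$, and let the other $n_2+c$ be general in $\CC^{n_2}$. The maps in question are then block triangular.

The first diagonal block comes from the variation of $Y$ and of the first $n_1$ points. For it, (1) and (2) say that the
type $(n',n_1/k)$ is rigid, resp.\ free, on $Y$. The second comes from the variation of the other points on the fixed
scroll $Y$. We regard these variations as linear forms on $H=(\CC^{n_2})^\vee\otimes H^0(E')$, which has dimension
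$bn_2+(k+1)n_2$.

For (1), let $n_1$ be the least multiple of $k$ with $bn_1\geq(1-\epsilon)\Lambda_0+\beta$. The first diagonal block is injective
by Proposition \ref{prop:a}(ii), and $bn_2=\epsilon\Lambda_0+(k+1)c+O(1)$. The second consists of general $k$-row and $1$-row
conditions on $H$, of total size $L=(k+1/k)(n_2+c)+O(1)$. They are balanced, by Lemmas \ref{lem:gies} and \ref{lem:row}.
Moreover
\[
\dim H-L\geq\epsilon\Lambda_0+(1-1/k)c-O(1),
\]
which is large when $\Lambda$ is. By Lemma \ref{lem:stat}(iii) the conditions are independent. This proves (1).

For (2), suppose first that $bn\leq(1+\epsilon)\Lambda_0-\beta$. Let the $\xi_i$ of $\lfloor n/k\rfloor$ blocks and of $n-k\lfloor n/k\rfloor$
single points form a basis of $\CC^n$, and let the others vanish. Then (2) follows from Proposition \ref{prop:a}(ii).

Otherwise, let $n_1$ be the largest positive multiple of $k$ with $b(n_1+k)\leq(1+\epsilon)\Lambda_0-\beta$, and let $n_1=0$ if there
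is none. Then $n_2\geq k$, the first diagonal block satisfies (2), and
\begin{equation}\label{eq:n2}
bn_2\leq(k+1)c-\epsilon\Lambda_0+O(1).
\end{equation}
Each of the remaining $\nu_2=(n_2+c)/k+O(1)$ blocks now imposes on $t\in H$ the vanishing of the first jets of
$\xi_1(t),\dots,\xi_k(t)$ at a general point. This is a condition of size $2k^2$.

We estimate its rank function. Let $0\neq G\subseteq H^0(E')$ and $\delta=\dim G/n'$. The first jets of $G$ at a general point
span a space of dimension greater than $(k+1)\delta$. Indeed, if $\dim G=\rk G$ this dimension is $n'\delta$. If $\delta=1$ it is
$\min\{2k,n'\}\geq k+2$, by \eqref{eq:sigma}. In the other cases it is at least $\rk G+1\geq k\delta+1$, by (F1) and Lemma
\ref{lem:gies}. Being an integer, this dimension is therefore at least $(k+1+1/n')\delta$. By (F3) and the first assertion of
Lemma \ref{lem:row}, it follows that
\[
\rho(U)\geq k\Bigl(k+1+\frac1{n'}\Bigr)\frac{\dim U}{\dim H}\qquad\text{for all }U\subseteq H .
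\]
By \eqref{eq:n2},
\[
k\Bigl(k+1+\frac1{n'}\Bigr)\nu_2-\dim H\geq\frac c{n'}+\epsilon\Lambda_0-O(1),
\]
which is large when $\Lambda$ is. By Lemma \ref{lem:stat}(ii) the conditions kill $H$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a_*$ be as in Proposition \ref{prop:large}. Choose $\Lambda_*$ so large that Proposition \ref{prop:a}(i) for
$2\leq a<a_*$, and Proposition \ref{prop:b} for $2\leq b<a_*$, apply whenever $\Lambda\geq\Lambda_*$. Together with Lemma
\ref{lem:first}, these three propositions show that $\ev_m$ has maximal rank for all $m$ if $\Lambda\geq\Lambda_*$.

The same is true if $a\geq\Lambda$. In that case Lemma \ref{lem:first} shows that $\ev(a,b)$ is surjective for $b\leq0$ and injective
for $b\geq1$.

By Lemma \ref{lem:rado}, the conclusion of the theorem can fail only if $a<\Lambda<\Lambda_*$. In view of \eqref{eq:Lambda}, this leaves
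finitely many values of $(g,c,a)$, hence of $(d,g,r)$.
\end{proof}

\begin{remark}\label{rem:exception}
As for curves, exceptions arise from the hyperelliptic pencil in genus two. Take $k=30$, $g=2$, $d=105$ and $r=74$. Then $D=6528$
and $a=44$, so the expected number of points is $148$.

Since $h^0(E\otimes\omega_C^{-1})\geq15$, multiplication by $H^0(\omega_C)$ gives a $1$-generic $2\times15$ matrix of linear forms which has
rank at most one on $X$. The locus where such a matrix has rank at most one is irreducible of codimension $14$. These loci
depend on $2\cdot15\cdot75-(4+225-1)=2022$ parameters. Hence $X$ cannot pass through more than $\lfloor2022/14\rfloor=144$
general points.
\end{remark}

\end{document}
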